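\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{fact}[subsection]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cH}{\mathscr H}
\newcommand{\cF}{\mathscr F}
\newcommand{\cS}{\mathscr S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\RG}{R\Gamma}
\newcommand{\id}{\mathrm{id}}
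\newcommand{\ad}{\mathrm{ad}}
\newcommand{\forg}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Euler characteristics and the difference zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the difference zeta function of every finitely $\sigma$-generated algebra over a finite field is near-rational. Solutions are counted by the $\ell$-adic Euler characteristic, which is their number when there are finitely many. Near-rationality was proved by Toma\v si\'c and Wibmer for finitely $\sigma$-presented \'etale algebras, and a theorem of Shuddhodan covers finite total dimension. We remove all restrictions on the dimension and allow arbitrary constructible coefficients.

The result follows from a rationality theorem for the restrictions of a sheaf on $X\times X$ to the graphs of the powers of Frobenius, valid over any algebraically closed field of positive characteristic.
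\end{abstract}

\maketitle

\section{Introduction}

\subsection{The difference zeta function}

A \emph{difference ring} is a commutative ring $A$ with an endomorphism $\sigma$; its underlying ring is denoted $\forg A$. Give $\F_q$ the identity endomorphism, and let $\bar k_n$ be $\bar\F_q$ with the endomorphism $x\mapsto x^{q^n}$.

A difference $\F_q$-algebra $A$ is \emph{finitely $\sigma$-generated} if $\forg A$ is generated by a finite tuple and its iterated images under $\sigma$. The homomorphisms $A\to\bar k_n$ are then the geometric points of
$$
M_n(A)=\spec\bigl(\forg A/(\sigma(a)-a^{q^n}:a\in A)\bigr),
$$
a scheme of finite type over $\F_q$. When these schemes are finite, with $N_n$ geometric points, Toma\v si\'c and Wibmer \cite{TW} form the series
$$
Z_A(t)=\exp\Bigl(\sum_{n\geq1}\frac{N_n}{n}t^n\Bigr)
$$
and call it \emph{near-rational} if its logarithmic derivative is rational. Using their difference Galois correspondence, they prove near-rationality for finitely $\sigma$-presented \'etale algebras \cite[5.21]{TW}. They conjecture it for finitely $\sigma$-presented, absolutely transformally integral algebras of finite total dimension. It is this theorem of theirs that we extend.

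\subsection{Earlier work}

The numbers $N_n$ count the intersections of a correspondence with graphs of Frobenius. Under a properness assumption they are governed by Deligne's conjecture \cite{Pink,Fuj}. Without it, they satisfy Hrushovski's estimates \cite{Hru}, which were reproved geometrically in \cite{SV} following \cite{Var}.

Shuddhodan \cite{Shu} proved that $\sum N_nt^n$ is rational for every correspondence over $\bar\F_q$ whose second projection is quasi-finite. After a stratification, this gives the case conjectured in \cite{TW}. It is the strongest rationality theorem we know of, and we use it below.

All these results require $M_n(A)$ to be finite. In positive transformal dimension, \cite{HHYZ} estimates the number of solutions in finite difference fields, but we know of no general rationality theorem.

\subsection{Main results}

Write $\chi(M,\cF)$ for the Euler characteristic of the compactly supported geometric cohomology of $M$. Coefficients are in a finite field of characteristic $\ell\neq p$, where $p$ is the characteristic of $\F_q$. For finite $M$ and constant coefficients, this is the number of geometric points. The series
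$$
Z_{A,\cF}(t)=\exp\Bigl(\sum_{n\geq1}\frac{\chi(M_n(A),\cF)}{n}t^n\Bigr)
$$
therefore extends $Z_A(t)$ to all finitely $\sigma$-generated algebras.

\begin{theorem*}[\ref{zeta}]
For every finitely $\sigma$-generated $\F_q$-algebra $A$ and every constructible complex $\cF$ on $\spec\forg A$, the series $Z_{A,\cF}(t)$ is near-rational.
\end{theorem*}

This is a consequence of the following statement.

\begin{theorem*}[\ref{graphs}]
Let $X$ be a separated $\F_q$-scheme of finite type with Frobenius endomorphism $F$, and let $K\supseteq\F_q$ be an algebraically closed field. For every constructible complex $\cK$ on $(X\times X)_K$, with finite or $\bar{\mathbb Q}_\ell$-coefficients, the series
$$
\sum_{n\geq1}\chi\bigl(X_K,(\id,F^n)^*\cK\bigr)\,t^n
$$
is rational.
\end{theorem*}

There is no assumption of properness, smoothness or tameness. For instance, the equation $z^p-z=x\sigma(x)$ defines curves of Euler characteristic $1-(p-1)q^n$, whose growth comes entirely from wild ramification.

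Near-rationality cannot be strengthened to rationality. For $A=(\F_{q^3},a\mapsto a^q)$ we have $N_n=3$ if $n\equiv1\bmod3$ and $N_n=0$ otherwise, so $Z_A(t)=\prod_{\omega^3=1}(1-\omega t)^{-1/\omega}$.

\subsection{The method}

We show that the Euler characteristics are linear combinations of point counts. Twisting by an Artin--Schreier sheaf with a large generic phase concentrates the Euler characteristic at finitely many points. This deformation is due to Laumon \cite{Lau}, and Abe \cite{Abe} used it to reduce the dimension of supports.

To compute the local terms, we use that $x^{q^n}$ varies much more slowly than $x$. The graph of Frobenius can therefore be moved slightly without changing cohomology, and near the boundary this replaces $\cK$ by a complex depending on fewer variables. The principle is related to the contraction arguments of \cite{Fuj} and to Hrushovski's transformal valuations \cite{Hru}. Our Lemma~\ref{rigid} is in the spirit of the theorems on tubular neighbourhoods in \cite{Ito,Kato}.

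We then modify the boundary until such moves are available everywhere. This plays the role of Varshavsky's locally invariant boundary \cite{Var}. The remaining counts are reduced to Shuddhodan's theorem by Borel's rationality criterion.

\subsection{Layout of the paper}

Section~\ref{s:count} treats point counts with parameters and valuations. Section~\ref{s:move} shows how to move a graph, and Section~\ref{s:loc} localises the Euler characteristic. Section~\ref{s:covers} collects the tools for changing the base, with one proof deferred to Appendix~\ref{ap}. Local terms are computed in Section~\ref{s:terms}, the required models are built in Section~\ref{s:models}, and the main theorems are proved in Section~\ref{s:main}.

\section{Counting solutions}\label{s:count}

In this section we extend Shuddhodan's theorem to systems with transcendental coefficients and conditions on valuations. Throughout, $Q=q^n$, and statements involving $n$ are meant for large $n$.

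\subsection{Coefficient fields}

Let $c$ be a finite tuple of indeterminates and $k=\F_q(c)$. Let $\KK$ be the perfect closure of $\F_q(c_j:j\in\mathbb Z)$, with $\sigma(c_j)=c_{j+1}$. We adjoin further indeterminates to $c$ whenever convenient.

For large $n$, the substitution $c_j\mapsto c^{Q^j}$ sends a given nonzero element of $\KK$ to a nonzero element of $\bar k$. Hence finitely many schemes of finite type, morphisms and constructible complexes over $\KK$ have specialisations over $\bar k$, denoted by a subscript $n$. They retain all properties that spread out. If $X^\sigma$ is the base change of $X$ along $\sigma$, raising coordinates to the power $Q$ gives
$$
F^n:X_n\to X^\sigma_n.
$$

\begin{definition}
A \emph{quasi-finite system} is a constructible set $C\subseteq\A^N\times\A^N$ over $\KK$ with finite fibres over the second factor. Its solution sets are
$$
\Sigma_n=\{x\in\bar k^N:(x,x^Q)\in C_n\}.
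$$
We write $\cS$ for the complex vector space of sequences that eventually agree with a linear combination of sequences $|\Sigma_n|$.
\end{definition}

Adding unknowns, we may allow systems of higher order in which $\sigma x,\sigma^2x,\dots$ leave finitely many possibilities for $x$. Cutting into affine pieces, we may allow systems on varieties.

Replacing $c$ by a root of the form $c^{1/(p^eQ^j)}$, we may assume that $C$ is defined, with finite fibres, over some $\F_q[c_0,\dots,c_m][1/\Delta]$. We then have solution sets $\Sigma_n(\gamma)$ for all values $\gamma$ of $c$ with $\Delta(\gamma,\dots,\gamma^{Q^m})\neq0$. They are finite for large $n$, uniformly in $\gamma$. Indeed, the generic point $x$ of a curve of solutions would have degree $Q$ over $x^Q$, whereas the fibres of $C$ have bounded degree.

\begin{fact}[{\cite[Theorem 1.3]{Shu}}]\label{shu}
If $C$ is defined over $\F_q$, then $\sum_{n\gg0}|\Sigma_n|t^n$ is rational.
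\end{fact}

\begin{proposition}\label{rational}
Every sequence in $\cS$ has a rational generating series.
\end{proposition}

\begin{proof}
Let $N_n=|\Sigma_n|$, and let $s$ be the length of $c$. Stratifying and adding inverses as unknowns, we may assume that the pairs $(\gamma,x)$ with $x\in\Sigma_n(\gamma)$ form a closed subset of a fixed affine space. It is quasi-finite over $\A^s$. By B\'ezout's theorem, the degrees of its components add up to at most $\delta=Q^{j_0}$, with $j_0$ independent of $n$. Also $|\Sigma_n(\gamma)|\leq\delta$.

We claim that $|\Sigma_n(\gamma)|=N_n$ outside a hypersurface of degree $O(\delta^2)$. Discard the images of the non-dominant components. On the union of the others, each coordinate satisfies an equation of degree at most $\delta$ over $\F_q[\gamma]$. Away from the zeros of the leading coefficients, this union is finite over a normal base, so its fibres have at most $N_n$ points.

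Now take a linear form $z$ separating the geometric generic fibre. Write the irreducible factors of its equation as separable polynomials in powers $z^{p^e}$. Where their leading coefficients, discriminants and mutual resultants are nonzero, $z$ takes $N_n$ values. This proves the claim.

For $j>m$, let $S_j(n)$ be the sum of $|\Sigma_n(\gamma)|$ over the admissible $\gamma\in\F_{Q^j}^s$. It counts the solutions of a quasi-finite system over $\F_q$, obtained by making $\gamma$ an unknown with $\sigma^j\gamma=\gamma$. So it has a rational generating series by \ref{shu}. The claim gives
$$
N_n-Q^{-js}S_j(n)=O(\delta^3Q^{-j}).
$$
Taking $j>3j_0$, we see that $\sum N_nt^n$ is meromorphic on $|t|<q$. By Borel's theorem \cite{Bor}, an integral power series that is meromorphic on a disc of radius greater than $1$ is rational.
\end{proof}

\begin{proposition}\label{valued}
Let $\varpi$ be one of the indeterminates $c$, and extend the $\varpi$-adic absolute value from $k$ to $\bar k$. For a quasi-finite system, the number of $x\in\Sigma_n$ satisfying a fixed Boolean combination of conditions $|g(x)|\leq1$, with $g$ rational over $\KK$, belongs to $\cS$.
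\end{proposition}

\begin{proof}
By inclusion--exclusion we may treat a conjunction. If the $c_i'$ are new indeterminates, then $|\sum c'_ig_i(x)|=\max|g_i(x)|$, so one condition suffices. The solutions with $g=0$ are counted by a sequence in $\cS$. Inverting $g$, it remains to count the solutions with $|g|\geq1$, where $g$ is a nonvanishing unknown.

Let $k'$ be the algebraic closure of the field generated by the other indeterminates. The Galois orbits in $\Sigma_n$ define extensions of $k'(\varpi)$ of degree at most $\delta=Q^{j_0}$. Let $E$ run over their maximal separable subextensions. A place $P$ of $E$ above $\varpi=0$, with ramification index $e_P$, accounts for $e_P$ solutions.

Fix $j$ with $Q^j\geq(p+1)\delta$. Then $g^{Q^j}$ is a $p$-th power in $E$. For new indeterminates $b,b'$ and $i\in\{1,p+1\}$, the function
$$
h_i=g^{Q^j}\Bigl(\frac{\varpi-b'}{\varpi}\Bigr)^i
$$
is therefore separating.

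Its pole order depends on $i$ only at places above $\varpi=0$. If $|g|<1$ at such a place, then $g^{Q^j}$ vanishes to order at least $e_PQ^j/\delta\geq ie_P$, and there is no pole. If $|g|\geq1$, increasing $i$ by $p$ increases the pole order by $pe_P$. The required count is thus
$$
\frac1p\sum_E(\deg h_{p+1}-\deg h_1).
$$

Finally, regard $\varpi$ as an unknown, and add to the system the conditions $\varpi\Delta\neq0$ and $\sigma^j(g)(\varpi-b')^i=b\varpi^i$. The new system is quasi-finite. Its solutions have $\varpi$ transcendental over $k'(b')$, since otherwise $x$, and hence $b$, would be algebraic over that field. Their number is therefore $\sum_E\deg h_i$.
\end{proof}

\section{Moving a graph}\label{s:move}

In this section we compare the restrictions of a complex to two nearby, slowly varying graphs.

Fix a finite field $\Lambda$ of characteristic $\ell$ containing the $p$-th roots of unity. A \emph{complex} is a bounded constructible complex of $\Lambda$-modules, and ULA means universally locally acyclic.

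\begin{fact}[{\cite[1.7--1.10]{HS}}]\label{hs}
Let $X\to S$ be separated and of finite presentation.
\begin{enumerate}
\item If $S$ is the spectrum of a valuation ring with algebraically closed fraction field, every complex on the generic fibre extends uniquely to a ULA complex, by $Rj_*$. The special fibre of the extension is the complex $\Psi$ of nearby cycles.
\item ULA complexes form a finitary arc-sheaf on $S$-schemes.
\item If $S$ is normal and irreducible, a ULA complex with perverse generic fibre is perverse on all fibres. Restriction to the generic fibre is fully faithful on such complexes.
\end{enumerate}
\end{fact}

For a scheme $X$ of finite type over a ring of integers, $X^\ad$ denotes the adic generic fibre of its completion. A \emph{geometric point} has the form $\Spa(C,C^+)$, with $C$ complete and algebraically closed and $C^+$ a valuation ring.

\begin{fact}[{\cite[3.5.13, 2.6.1, 2.4.6]{Hub}}]\label{huber}
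The cohomology of $X^\ad$ with coefficients in an algebraic complex is that of $Rj_*$ restricted to the reduction of $X$ modulo a pseudo-uniformiser. Stalks of direct images under quasi-compact quasi-separated morphisms are the cohomology of geometric fibres. Cohomology commutes with cofiltered limits of quasi-compact quasi-separated spaces.
\end{fact}

In particular, pulling back to a bundle of closed polydiscs does not change cohomology.

\subsection{The setting}\label{setting}

Let $A$ be a finitely generated $\F_p$-algebra, let $\cW\subseteq\A^N_A$ be closed, and let $\cB$ be smooth, separated and of finite type over $A$. Let $\theta$ be a function on $\cW\times_A\cB$, and let $\cK$ be a complex there which is ULA over $\cB$ where $\theta\neq0$. We write $\mathbb B(x_0,r)$ for the ball of points congruent to $x_0$ modulo $r$, in either factor.

\begin{lemma}\label{rigid}
There is an integer $\mu\geq1$ with the following property. Let $(x_0,b_0)$ be a $C^+$-point of $\cW\times_A\cB$, and let $r,\rho\in C^+$ be nonzero and topologically nilpotent, with $|r|\leq|\theta(x_0,b_0)|^2$ and $|\rho|\leq|r|^\mu$. Then
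$$
\RG(\mathbb B(x_0,r)\times\mathbb B(b_0,\rho),\cK)\to\RG(\mathbb B(x_0,r)\times\{b_0\},\cK)
$$
is an isomorphism.
\end{lemma}

\begin{proof}
Locally $\cB$ is \'etale over an affine space, and its balls map isomorphically to balls there. Moving the remaining coordinates of $\cB$ to $\cW$ and pushing forward, we may assume that $\cK$ lives on $\spec A[z,y]$ and is ULA over $A[y]$ where $\theta\neq0$.

Let $V$ be a valuation ring over $A$ with algebraically closed fraction field. Take $z_0,y_0,r,\rho$ in $V$ satisfying the stated inequalities, with $r$ a nonzero nonunit, and substitute
$$
z=z_0+ru,\qquad y=y_0+\rho w.
$$
Let $O\subseteq\spec V[u,w]$ be the open set where $\theta/\theta(z_0,y_0)$ is invertible. It contains $\spec(V/r)[u,w]$. The pullback of $\cK$ to $O[1/r]$ is ULA over $V[1/r][w]$. We claim that, for large $\mu$, it extends to a complex on $O$ which is ULA over $V[w]$ and whose restriction modulo $r$ is pulled back from the $u$-space.

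Otherwise, take counterexamples for $\mu=1,2,\dots$ and let $V$ be their ultraproduct. Then $\rho$ lies in the prime ideal $\mathfrak p=\bigcap r^iV$. Modulo $\mathfrak p$, neither $O$ nor the complex depends on $w$, so \ref{hs}(1) provides an extension over $V/\mathfrak p$ independent of $w$. Since
$$
V=V[1/r]\times_{\operatorname{Frac}(V/\mathfrak p)}V/\mathfrak p,
$$
arc-descent glues it to the given complex over $V[1/r]$. By finitarity, the extension and its two identifications are defined over a finitely generated subring of $V$. They therefore exist for almost all factors, a contradiction.

For $V=C^+$, Facts~\ref{hs}(1) and \ref{huber} identify the two sides of the lemma with the cohomology of this extension on $\spec(V/r)[u,w]$ and on $w=0$. These agree by homotopy invariance.
\end{proof}

\begin{proposition}\label{move}
In \ref{setting}, let a finite group $H$ act on $\cW$ and $\cB$, with $\theta$ invariant and $\cK$ equivariant. Let $K$ be a complete algebraically closed nonarchimedean field, and let $A\to\mathcal O_K$ be a homomorphism.

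Over $\mathcal O_K$, let $\beta,\beta':\cW\to\cB$ be equivariant, let $r$ be an invariant function on $\cW$, and let $D\subseteq\cW^\ad$ be an $H$-stable quasi-compact open set. Assume the following on $D$.
\begin{enumerate}
\item The function $r$ is a topologically nilpotent non-zero-divisor, and $|r(x)|\leq|\theta(x,\beta(x))|^2$.
\item For each geometric point $x_0$, the ball $\mathbb B(x_0,r(x_0))$ lies in $D$, and $|r|$ is constant on it.
\item Points congruent modulo any $\rho$ have images congruent modulo $\rho^{2\mu}$, under both $\beta$ and $\beta'$.
\item $\beta\equiv\beta'$ modulo $r^\mu$.
\end{enumerate}
Then $\RG(D,(\id,\beta)^*\cK)\simeq\RG(D,(\id,\beta')^*\cK)$ equivariantly.
\end{proposition}

\begin{proof}
Let $\cN_i\to D$ be the bundle of closed polydiscs of radius $r^i$ around $\beta$. In \'etale coordinates $y$ on $\cB$, it is given by
$$
y=y(\beta(x))+r(x)^iw,\qquad|w|\leq1.
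$$
It is independent of the coordinates, carries an action of $H$, and maps to $D\times\cB^\ad$. The transition maps are $w\mapsto rw$. As $r$ is topologically nilpotent, the limit of the $\cN_i$ is the graph of $\beta$.

We show that $\RG(\cN_i,\cK)\to\RG(\cN_{i+1},\cK)$ is an isomorphism for $i\geq\mu$. Put $j=\lfloor i/\mu\rfloor$, so that $\mu j\leq i<2\mu j$. Multiply both spaces by the unit polydisc $\mathbb D^N$, which does not change cohomology, and map them to $\mathbb D^N$ by
$$
(x,w,u)\mapsto x+r(x)^ju.
$$
It suffices to compare geometric fibres. After replacing the geometric point by the image of the fibre and enlarging its field, we may choose a rational point of the fibre, with first coordinate $x_0$. Put $r_0=r(x_0)$.

If $r_0=0$, both fibres are polydiscs on which the complex is constant. Otherwise, (2) and (3) identify them with
$$
\mathbb B(x_0,r_0^j)\times\mathbb B(\beta(x_0),r_0^i)
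\quad\text{and}\quad
\mathbb B(x_0,r_0^j)\times\mathbb B(\beta(x_0),r_0^{i+1}).
$$
By \ref{rigid}, both have the cohomology of $\mathbb B(x_0,r_0^j)\times\{\beta(x_0)\}$.

Passing to the limit gives $\RG(\cN_\mu,\cK)\simeq\RG(D,(\id,\beta)^*\cK)$. By (4), the map $\beta'$ also satisfies (1) and defines the same space $\cN_\mu$.
\end{proof}

\section{Localising the Euler characteristic}\label{s:loc}

In this section we concentrate the Euler characteristic at finitely many points.

Fix $d\geq0$ and an integer $\nu\geq2d+2$ prime to $p$. Let
$$
f=\sum_{|I|\leq\nu}a_Ix^I
$$
be a polynomial in $x_1,\dots,x_N$ with indeterminate coefficients $a$, and let $\varpi$ be a further indeterminate. We write $\cL(g)$ for the Artin--Schreier sheaf of a function $g$.

\begin{lemma}\label{finite}
Let $U$ be of finite type over a field $k_0$ of characteristic $p$, with a quasi-finite map $x:U\to\A^N$. Let $K'\supseteq k_0(a,\varpi)$ be algebraically closed, with a rank one valuation extending the $\varpi$-adic one. Let $\cH$ be a complex on $U_{K'}$, defined over a subfield of transcendence degree at most $d$ over $k_0$. Then $\Psi(\cH\otimes\cL(f/\varpi))$ has finite support.
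\end{lemma}

\begin{proof}
Suppose the support contains a non-closed point $\xi$. Some coordinate $z=x_i$ is transcendental at $\xi$. Write $f=g(z)+f'$, where $g$ collects $d+1$ terms in $z$ with exponents prime to $p$.

Let $K_1\subseteq K'$ be the algebraic closure of the field generated by $k_0$, $\varpi$, the coefficients of $f'$ and the field of definition of $\cH$. By counting transcendence degrees, some coefficient of $g$ has residue transcendental over the residue field of $K_1$.

View $U$ over the $z$-line, and give $K_1(z)$ and $K'(z)$ their Gauss valuations. By \ref{hs}, the complex $\cH\otimes\cL(f'/\varpi)$ has a ULA extension over the valuation ring of a finite normal extension $L_1$ of $K_1(z)$.

Let $E$ be the strict henselisation of $K'(z)$. Its value group is divisible, so its absolute Galois group is pro-$p$. The stalk at $\xi$ is the Galois cohomology of $E$ with coefficients in a stalk of that extension, twisted by the character of $\cL(g/\varpi)$. The Galois group of $EL_1$ acts trivially on the untwisted stalk. Nonvanishing therefore forces $y^p-y=g/\varpi$ to have a root in $EL_1$.

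Amalgamate any number of copies of the valued field $K'$ over $K_1$, so that the copies $g_1,g_2,\dots$ of $g$ have distinct reductions. Let $E'$ be the corresponding strictly henselian field. All the equations $y^p-y=g_i/\varpi$ have roots in $E'L_1$, whose degree over $E'$ is at most $[L_1:K_1(z)]$.

However, these equations define distinct Artin--Schreier classes. The reduction of $g_i-g_j$ is nonzero and involves only exponents prime to $p$, so it is not a $p$-th power in the residue field of $E'$. For sufficiently many copies we obtain a contradiction.
\end{proof}

\begin{lemma}\label{identity}
Let $G$ be a complex on $\PP^N$ over an algebraically closed field of characteristic $p$. Let $L$ be a linear form with indeterminate coefficients, and let $x_i$ be affine coordinates on $\A^N=\{L\neq0\}$. Then
$$
\chi(\PP^N,G)=\chi(\{L=0\},G)+\chi(\{f=0\},G)+\sum_{y\in\A^N}m(y),
$$
where $\{f=0\}\subseteq\A^N$, and $m(y)$ is the Euler characteristic of the stalk at $y$ of the finitely supported complex $\Psi(G\otimes\cL(f/\varpi))$.
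\end{lemma}

\begin{proof}
Put $P=L^\nu f$. By \cite{Bei}, there is a closed conical subset of $T^*\PP^N$ of dimension $N$ such that maps transversal to it are ULA for $G$. We include the zero section in it.

On the cone $\A^{N+1}\setminus\{0\}$, the map $(L,P)$ to $\A^2$ is transversal along $L=0$. Indeed, where $P\neq0$, the Euler vector field shows that only multiples of $dL$ can be characteristic. Requiring $L$ to vanish with a given differential at a given point imposes $N+1$ conditions, and there are only $N$ parameters. Where $P=0$, requiring a combination of $dL$ and $dP$ to be a given covector imposes $N+2$ conditions, and there are $N+1$ parameters. Both cases are excluded by genericity. Hence $(L,P)$ is ULA for $G$ near $L=0$.

It follows by base change that $G$ is ULA over the $\rho$-line, near $\rho=0$, on the projective family
$$
L=\rho z,\qquad P=z^\nu.
$$
For $\rho\neq0$, the fibre is the union of $\{f=\rho^{-\nu}\}$ and the fixed set $\{L=P=0\}$. Thus $Rf_!G$ is tame at infinity. The constant term of $f$ is generic, so the Grothendieck--Ogg--Shafarevich formula gives
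$$
\chi(\A^N,G\otimes\cL(f/\varpi))=\chi(\A^N,G)-\chi(\{f=0\},G).
$$

The sheaf $\cL(u/w)$, extended by zero across $w=0$, is ULA over the $w$-line \cite[1.3.1.2]{Lau}. Substitute $u=P$ and $w=\varpi L^\nu$. Since $G$ is ULA over the $(L,P)$-plane, the nearby cycles of $G\otimes\cL(f/\varpi)$, extended by zero to $\PP^N$, vanish along $L=0$. Elsewhere they have finite support by \ref{finite}. Proper base change finishes the proof.
\end{proof}

\section{Covers and retractions}\label{s:covers}

In this section we prepare the changes of base used in the rest of the paper. Varieties are integral and quasi-projective over $\KK$. From now on, a morphism is called \emph{\'etale} if its perfection is \'etale; this is all that cohomology requires.

\subsection{Covers and valuations}

Let $X$ be a normal variety, let $\Omega$ be an algebraic closure of $\KK(X)$, and let $\fG$ be its automorphism group over $\KK(X)$. By a \emph{valuation} we mean a valuation of $\Omega$ trivial on $\KK$. Valuations form a compact space for the constructible topology.

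A \emph{cover} of $X$ is a pair $(W,H)$, where $W$ is open in the normalisation of $X$ in a finite extension inside $\Omega$, and $H$ is a finite group of $X$-automorphisms of $W$ such that $W/H\to X$ is \'etale. It is \emph{split} at a point if the residue extension of $W/H\to X$ there is purely inseparable. In that case, the stabiliser in $\fG$ of any point above it preserves $\KK(W)$ and acts through $H$.

For a proper closed subset $Z\subset X$, a \emph{$Z$-modification} is a normalised blow-up with centre supported in $Z$. Let $v$ be a valuation centred in $Z$. Its generisations form a chain. Let $v'$ be the last one centred in $Z$, and let $v^\circ$ be the next one. We use the following notation:
\begin{itemize}
\item $R$ is the local ring at the centre of $v^\circ$ on the normalisation of $X$ in $\Omega$;
\item $R'=R\cap\mathcal O_{v'}$, the preimage of a rank one valuation ring of the residue field of $R$;
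\item $\Gamma\subseteq\fG$ is the stabiliser of $R'$, and $I\subseteq\Gamma$ is the inertia group of $R$.
\end{itemize}
A morphism from $\spec R$ to a projective variety extends uniquely to $\spec R'$, by rescaling homogeneous coordinates.

\begin{lemma}\label{retract}
Let $R_1$ be $R$ or $R'$. Let $\pi:\spec R_1\to B$ be a morphism to a variety, equivariant for an action of $\Gamma$ on $B$ through a finite quotient. Let $b$ be the image of the closed point.

There is an equivariant morphism $\pi':\spec R_1\to B$ which agrees with $\pi$ at the closed point and maps the residue field of $b$ into an algebraically closed, $\Gamma$-stable subfield of $R_1$ fixed by $I$. If $\pi$ factors through $b$, then $\pi'=\pi$.
\end{lemma}

We call $\pi'$ a \emph{retraction} of $\pi$ over $R_1$.

\begin{proof}
Choose invariant elements $z_i\in\mathcal O_{B,b}$ whose residues form a transcendence basis of the residue field. Then $\KK(\pi^*z)\subseteq R_1$. Its algebraic closure $\Phi$ in $\Omega$ lies in $R_1$, which is integrally closed in $\Omega$.

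Reduction maps $\Phi$ isomorphically onto the algebraic closure of $\KK(z)$ in the residue field of $R_1$. The inverse isomorphism is equivariant and defines $\pi'$. The group $I$ acts trivially on the residue field, hence on $\Phi$.
\end{proof}

\begin{lemma}\label{descend}
Let $(W_0,H_0)$ be a cover on which $v^\circ$ is centred, and suppose that $\Gamma$ preserves $E_0=\KK(W_0)$ and acts through $H_0$. Let finitely many morphisms from $\spec R$ to projective varieties be given. Assume that they are equivariant for actions of $\Gamma$ through finite quotients, and fixed by the elements of $I$ that fix $E_0$.

There are a $Z$-modification $X'$ and an affine cover $(W,H)$ of $X'$, with $H$ a quotient of $\Gamma$ and $v$ centred on $W$, such that:
\begin{enumerate}
\item the preimage $V$ of $Z$ is the zero set of an invariant function $s$, and $V/H\to X'$ is injective on geometric points;
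\item $W\setminus V$ maps to $W_0$ by an equivariant \'etale morphism;
\item the given morphisms extend equivariantly to $W$.
\end{enumerate}
Finitely many invariant open conditions satisfied at the closed point of $\spec R$ can be imposed on $W\setminus V$. Finitely many invariant closed conditions satisfied at the closed point of $\spec R'$ can be imposed on the reduced scheme $V$.
\end{lemma}

The proof is a limit argument, given in Appendix~\ref{ap}.

\begin{lemma}\label{alter}
Let a finite group $H$ act on a variety $U$ and a projective variety $B$. Let $\cK$ be an equivariant complex on $U\times B^\sigma$ which is perverse on the generic fibre.

There are a Galois alteration $(B',H')$ of $(B,H)$, with $B'$ smooth and projective, and an $H'$-equivariant complex $\cK'$ on $U\times B'^\sigma$ which is ULA and fibrewise perverse over $B'^\sigma$. Over a dense open set $B^\circ\subseteq B$, the complex $\cK'$ is the pullback of $\cK$, and $B'$ is a torsor under $\ker(H'\to H)$ up to perfection.
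\end{lemma}

\begin{proof}
By \ref{hs}(1) and (2), each valuation of $\overline{\KK(B)}$ has a neighbourhood, on some alteration, over which the generic fibre extends to a ULA complex. Finitely many suffice. On a common normal alteration, the extensions glue by \ref{hs}(3).

By de Jong's theorem \cite[5.13, 5.15]{dJ}, this alteration is dominated by a smooth projective Galois alteration $B'$. Take for $H'$ the group of pairs consisting of an element of $H$ and a lift of its action to $B'$. The equivariant structure extends from the generic fibre by \ref{hs}(3).
\end{proof}

\subsection{Equivariant Euler characteristics}\label{brauer}

For a complex $M$ of $\Lambda[H]$-modules with finite-dimensional cohomology, put
$$
\chi^H(M)=\frac1{|H|}\sum_h\Br(h,M).
$$
The sum is over the $\ell$-regular elements, and $\Br$ is the Brauer trace. This number is additive and unchanged by induction.

If $J\subseteq H$ is normal and $M$ is perfect over $\Lambda[J]$, then
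$$
\chi^H(M)=\chi^{H/J}(\RG(J,M)).
$$
To see this, consider one $\ell$-regular element of $H/J$, and replace $H$ by the preimage of the group it generates. Then $M$ is perfect over $\Lambda[H]$. For a projective module, the contributions of that element to the two sides agree, because the character of its lift to characteristic zero vanishes on $\ell$-singular elements.

Consequently, $\chi^H(\RG(D,G))$ is unchanged on dividing by a normal subgroup that acts freely on the support of $G$.

\section{Local terms}\label{s:terms}

In this section we express local Euler characteristics through point counts.

\begin{definition}
Let a finite group $H$ act faithfully on a normal variety $W$, and let $t\neq0$ be an invariant function. Write $W_t=\{t\neq0\}$. A \emph{kernel with boundary $t$} is a triple $(B,\pi,\cK)$ consisting of:
\begin{enumerate}
\item a smooth projective $H$-variety $B$ of dimension at most $d$;
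\item an equivariant morphism $\pi:W\to B$;
\item an equivariant complex $\cK$ on $W_t\times B^\sigma$, ULA and fibrewise perverse over $B^\sigma$.
\end{enumerate}
It defines the sequence $G(\pi,\cK)$ of complexes $(\id,F^n\pi)^*\cK_n$, extended by zero to $W_n$.

Two such sequences $G(\pi,\cK)$ and $G(\pi',\cK)$, with the same $B$, $\cK$ and $t$, are \emph{adjacent along $t$} if $\pi=\pi'$ on the reduced zero set of $t$.
\end{definition}

In the adjacent case, the Nullstellensatz gives an integer $m$ such that
\begin{equation}\label{congruence}
F^n\pi\equiv F^n\pi'\pmod{t^{\lfloor Q/m\rfloor}}.
\end{equation}

\subsection{Domains}

Assume that $W$ is affine, with an invariant quasi-finite map $x:W\to\A^N$. Let $T=\spec\KK[a,\varpi]$. Let $K$ be the completed algebraic closure of $k(a,\varpi)$ for the $\varpi$-adic absolute value, and let $\tau$ be the point $(a,\varpi)$ of $T_n(\mathcal O_K)$.

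A \emph{domain} $D$ is an open subset of a $\{\varpi=0\}$-modification of $(W/H)\times T$. It defines the quasi-compact open set $D_n\subseteq W_n^\ad$ of points which, paired with $\tau$, specialise into $D$.

The set $D_n$ is a finite union of rational subsets, given by inequalities $|g_i|\leq|g_0|$ between fixed functions, with a power of $\varpi$ among the $g_i$. In particular, it is a union of balls of radius $|\varpi|^j$, for some $j$ independent of $n$.

Let $f^{(Q)}$ be the polynomial with coefficients $a^Q$. For a sequence $G$ of equivariant complexes, put
$$
\chi_n(D,G)=\chi^H\bigl(\RG(D_n,G_n\otimes\cL(f^{(Q)}/\varpi^Q))\bigr).
$$

Given a kernel, set
$$
\pi^+=\pi\times\id:W\times T\to B\times T,\qquad\cK^+=\cK\otimes\cL(f/\varpi).
$$
In $\cK^+$, the parameters $a,\varpi$ are the coordinates of $T^\sigma$; we denote this copy of $\varpi$ by $\varpi'$. The complex $\cK^+$ lives on $W_t\times(B\times T)^\sigma$, is extended by zero, and is ULA where $t\varpi'\neq0$. Its pullback along $(\id,F^n\pi^+)$, on the fibre over $\tau$, is the twisted complex in the definition of $\chi_n$.

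\begin{proposition}\label{shallow}
Let $(B,\pi,\cK)$ be a kernel with boundary $t$, and let $D$ be a domain on which $|t|\geq|\varpi|^e$ for some fixed $e$. Then $\chi_n(D,G(\pi,\cK))$ belongs to $\cS$.
\end{proposition}

\begin{proof}
Use Section~\ref{s:covers} with $X=D$ and $Z=\{\varpi=0\}$. The valuations centred on $D$ and inducing the $\varpi$-adic valuation on $\KK(T)$ form a compact set. It suffices to find, around each such $v$, a domain all of whose subdomains satisfy the conclusion. Indeed, finitely many of these cover the fibre of a common modification over the generic point of $\{\varpi=0\}\subset T$. They therefore cover $D_n$, and Mayer--Vietoris applies.

\emph{Step 1: three maps.} The functions $t$ and $\varpi$ are units in $R$. Embed $T$ in a projective space $\bar T$. Let $\pi_1$ be a retraction of $\pi^+$ over $R$, and let $B_1\subseteq B\times\bar T$ be the closure of its image.

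Apply \ref{alter} to $\cK^+$ on $W_t\times B_1^\sigma$ and to the image of $\Gamma$ in $H$. This gives $B'$ and $\cK'$. Since $\pi_1$ factors through an algebraically closed subfield of $R$, it lifts to an equivariant $\pi_2:\spec R\to B'$ fixed by $I$. Let $\pi_3$ be a retraction of $\pi_2$ over $R'$.

By \ref{descend}, all these maps are defined on a cover $(\widetilde W,\widetilde H)$ of a modification of $D$. We may arrange that $\pi^+=\pi_1$ and $\pi_2=\pi_3$ on the reduced locus $\varpi=0$. Off this locus, we may arrange that $\widetilde W$ is \'etale over $W_t\times T$ and that $\pi_1$ lands in $B_1^\circ$.

By \ref{descend}(1), the quotient by $\widetilde H$ of the adic fibre of $\widetilde W$ over $\tau$ is identified with a domain in $W_n^\ad/H$. By \ref{brauer}, we may compute $\chi_n$ for its subdomains on $\widetilde W$, using $\widetilde H$. The pullbacks of $\cK^+$ and $\cK'$ to $\widetilde W$ remain ULA when the first copy of $T$ is included in the base. We may thus apply \ref{move} with $A$ a finitely generated subring of $\KK[a,\varpi]$.

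\emph{Step 2: from $\pi^+$ to $\pi_1$.} Let $\mu$ be the constant for $\cK^+$ and $\theta=\varpi\varpi'$. The maps $\pi^+$ and $\pi_1$ agree modulo the maximal ideal of $R$, whose elements are infinitely divisible by $\varpi$ at $v$. So we may shrink our domain around $v$ until $\pi^+\equiv\pi_1$ modulo $\varpi^{4\mu}$.

On any subdomain, \ref{move} then applies for large $n$, with $r=\varpi^{2Q+2}$. It replaces $F^n\pi^+$ by $F^n\pi_1$. The resulting complex is $(\id,F^n\pi_2)^*\cK'$.

\emph{Step 3: from $\pi_2$ to $\pi_3$.} Apply \ref{move} to $\cK'$, with $\theta=\varpi$ and $r$ a fixed power of $\varpi$ adapted to the subdomain. The required congruence holds for large $n$, as in \eqref{congruence}. We are left with $(\id,F^n\pi_3)^*\cK'$.

\emph{Step 4: counting.} Through $\pi_2$, the valuation $v'$ induces a rank one valuation on $\KK(B')$ extending the $\varpi$-adic one. Its centre $b$ is the generic point of the image of $\pi_3$. By \ref{hs}(1), the fibre of $\cK'$ at $b$ consists of nearby cycles of $\cK\otimes\cL(f/\varpi)$. Since $\dim B\leq d$, it has finite support by \ref{finite}. Taking further nearby cycles shows that every fibre over the closure of $b$ has finite support.

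Hence, on the fibre over $\tau$, the complex $(\id,F^n\pi_3)^*\cK'$ is supported on the solutions of a quasi-finite system, with $a$ and $\varpi$ adjoined to $c$. The Brauer trace of $h\in\widetilde H$ on its cohomology is a sum over the $h$-fixed solutions $z$ in the subdomain. Each summand is the value of a fixed constructible function at $(z,F^n\pi_3(z))$. This sum belongs to $\cS$ by \ref{valued}.
\end{proof}

\begin{proposition}\label{adjacent}
If $G$ and $G'$ are adjacent along $t$, then $\chi_n(D,G)-\chi_n(D,G')$ belongs to $\cS$ for every domain $D$.
\end{proposition}

\begin{proof}
Let $\mu$ be the constant for $\cK^+$ and $\theta=t\varpi'$, and let $m$ be as in \eqref{congruence}. Put $e=4\mu m$. Cover $D$ by the parts where $|t|\geq|\varpi|^e$ and $|t|\leq|\varpi|^e$. Proposition~\ref{shallow} applies to both sequences on the first part and on the overlap.

On the second part, take $r=(t\varpi^Q)^2$. There $r^\mu$ divides $t^{\lfloor Q/m\rfloor}$ for large $n$, so \eqref{congruence} gives condition (4) of \ref{move}. The other conditions hold for large $n$, and $G$ and $G'$ contribute equally.
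\end{proof}

\section{Regular models}\label{s:models}

In this section we construct a compactification on which the results of Section~\ref{s:terms} apply at every point.

Let $U$ be a normal variety of dimension $d$, and let $\cK_0$ be a complex on $U\times U^\sigma$ which is perverse on the generic fibre. A \emph{model} is a normal projective variety $Y$ containing $U$. We write $G$ for the sequence $(\id,F^n)^*\cK_{0,n}$, extended by zero to any model. Covers of a model are required to be \'etale over $U$.

\begin{definition}
A \emph{presentation} on a cover $(W,H)$ of $Y$ is a chain
$$
G|_W=G^0,\ G^1,\ \dots,\ G^l=G(\pi,\cK),
$$
where $G^{i-1}$ and $G^i$ are adjacent along a function $t_i$, and $(B,\pi,\cK)$ is a kernel with boundary $s$. Its \emph{field} is the algebraic closure in $\Omega$ of the function field of $\overline{\pi(W)}$.
\begin{enumerate}
\item A point of $Y$ is \emph{regular} if, for some presentation, it is the image of a point at which the cover is split, all $t_i$ vanish, and $s$ does not.
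\item Let $Z\subseteq Y\setminus U$ be closed, with preimage $V$ in $W$. The presentation is a \emph{chart along $Z$} if $V$ is the zero set of $s$, all $t_i$ vanish on $V$, and $V/H\to Y$ is injective on geometric points. The chart \emph{covers} the valuations centred on $V$.
\end{enumerate}
\end{definition}

Charts along $Z$ pull back to $Z$-modifications without changing their fields. Presentations can be conjugated by $\fG$, and the field of a presentation has finitely many conjugates.

Applying \ref{alter} with $B=Y$, we see that after shrinking $U$ all its points are regular, with $l=0$. We assume this from now on.

\begin{lemma}\label{generic}
Given a chart, there is a dense open set $B^\circ\subseteq\overline{\pi(W)}$ such that the points of $V$ above $B^\circ$ have regular images in $Y$, with the same field.
\end{lemma}

\begin{proof}
Restrict $\cK$ to the base $\overline{\pi(W)}^\sigma$, and extend it by zero from $W_s$ to $W$. This open immersion is affine, so the generic fibre remains perverse. Apply \ref{alter}.

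Pull the presentation back to a normalised component of $W\times_BB'$ over $B^\circ$, equipped with its stabiliser in $H'$. This is \'etale over $W$, and its quotient is open in $W/H$ up to perfection. On it, $\cK'$ defines a final kernel with boundary $1$.
\end{proof}

\begin{lemma}\label{extend}
Let $v$ be centred in a closed set $Z\subseteq Y\setminus U$. Suppose we are given a presentation with field $\Phi$, satisfying one of the following conditions.
\begin{enumerate}
\item It exhibits the centre of $v^\circ$ as regular.
\item It is a chart along some $Z_0\supseteq Z$ which covers $v'$, and $v^\circ$ is centred outside $Z_0$.
\end{enumerate}
Then $v$ is covered by a chart along $Z$ on some $Z$-modification. Its field is $\Phi$ if $v'$ is trivial on $\Phi$, and has smaller transcendence degree otherwise.
\end{lemma}

\begin{proof}
In both cases, $\Gamma$ fixes a point above a split point of the cover, so it acts through the group of the cover. The final boundary function is a unit in $R$. Each $t_i$ vanishes at the closed point of $\spec R'$, and the two maps in each adjacency agree there.

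Let $\pi'$ be a retraction of the final map $\pi$ over $R'$. Apply \ref{descend} to $\pi'$ and to all maps and functions in the presentation. We may arrange that the $t_i$ vanish on $V$, that each pair of adjacent maps agrees on $V$, that $\pi=\pi'$ on $V$, and that the old final boundary is invertible off $V$.

Pull back the old chain off $V$ and extend by zero. Then append the adjacency between $G(\pi,\cK)$ and $G(\pi',\cK)$ along the new function $s$. This is a chart. The closure of the image of $\pi'$ is the closure of the centre of $v'$ on $\overline{\pi(W)}$, which gives the assertion about fields.
\end{proof}

Blowing up may destroy regularity, so the charts must be processed in a suitable order. The next statement is designed for this induction.

\begin{proposition}\label{induction}
Let all points of $Y$ outside a closed set $Z\subseteq Y\setminus U$ be regular. Let $\fF_0\subseteq\fF$ be finite sets of algebraically closed subfields of $\Omega$ of transcendence degree $e$ over $\KK$, with $\fF$ stable under $\fG$. Call a field \emph{allowed} if it lies in $\fF$ or has transcendence degree less than $e$.

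Let $\cX$ be a constructible set of valuations centred in $Z$, closed under those generisations that are centred in $Z$. Assume that:
\begin{enumerate}
\item $\cX$ is covered by finitely many charts along $Z$, whose fields lie in $\fF_0$ or have transcendence degree less than $e$;
\item every valuation in $\cX$ is nontrivial on every field in $\fF\setminus\fF_0$.
\end{enumerate}
Then there are a $Z$-modification and a closed subset $Z'$ of the preimage of $Z$ such that no valuation in $\cX$ is centred in $Z'$, and every point above $Z$ outside $Z'$ is regular with an allowed field.
\end{proposition}

\begin{proof}
We use lexicographic induction on $e$, on $|\fF_0|$ and on the number of charts. With no charts there is nothing to prove. If all charts have transcendence degree less than $e$, apply the case $e-1$, taking both sets of fields to consist of the conjugates of the chart fields of that degree.

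Otherwise, choose a chart $\mathfrak c$ with field $\Phi\in\fF_0$. Apply the induction hypothesis to the part of $\cX$ covered by the other charts. We obtain a model $Y_1$ and a closed set $Z_1$.

Pull $\mathfrak c$ back to $Y_1$, and let $B^\circ$ be given by \ref{generic}. The image of $\pi^{-1}(B^\circ)$ in $Y_1$ is open. Remove it from $Z_1$ to obtain a closed set $Z_2$. Every point above $Z$ outside $Z_2$ is regular with an allowed field.

Let $\cX_2$ consist of the valuations in $\cX$ centred in $Z_2$. They are all covered by $\mathfrak c$ and centred outside $\pi^{-1}(B^\circ)$. Hence they are nontrivial on $\Phi$, as well as on the fields in $\fF\setminus\fF_0$.

For $v\in\cX_2$, form $v'$ and $v^\circ$ with respect to $Z_2$. Note that $v'\in\cX_2$. If $v^\circ$ is centred outside the preimage of $Z$, apply \ref{extend}(2) to $\mathfrak c$. Otherwise its centre is regular with an allowed field, and we apply \ref{extend}(1).

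In either case, $v$ is covered by a chart along $Z_2$ on a $Z_2$-modification. If the field of this chart has transcendence degree $e$, then it belongs to $\fF$ and $v'$ is trivial on it. It therefore belongs to $\fF_0\setminus\{\Phi\}$.

By compactness, finitely many such charts cover $\cX_2$. Pull them back to a common $Z_2$-modification, and apply the induction hypothesis with $\fF_0\setminus\{\Phi\}$. Nothing changes outside $Z_2$, so the conclusion follows.
\end{proof}

\begin{corollary}\label{model}
There is a model all of whose points are regular.
\end{corollary}

\begin{proof}
Start with any model and $Z=Y\setminus U$. By \ref{extend}(1) and compactness, finitely many charts on a $Z$-modification cover all valuations centred in $Z$. Apply \ref{induction} to this set, with $e=d$ and with $\fF_0=\fF$ the conjugates of the chart fields of that degree. Every point is the centre of a valuation, so $Z'$ is empty.
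\end{proof}

\section{Near-rationality}\label{s:main}

We now assemble the local results.

\begin{theorem}\label{main}
Let $X$ be separated and of finite type over $\KK$, and let $\cK$ be a complex on $X\times X^\sigma$. Then the sequence $\chi(X_n,(\id,F^n)^*\cK_n)$ belongs to $\cS$.
\end{theorem}

\begin{proof}
We use induction on $d=\dim X$, for all $\KK$ simultaneously. The sequence is additive under stratifications of $X$ and distinguished triangles. We may thus replace $X$ by an arbitrarily small normal open subvariety $U$ of a component, and assume that $\cK$ is perverse on the generic fibre.

Take a model $Y\subseteq\PP^N$ as in \ref{model}. Adjoin the coefficients of a generic linear form $L$ to $c$. Apply \ref{identity} to $G_n$, with $a^Q$ and $\varpi^Q$ as the indeterminates.

The first two terms are Euler characteristics of the same kind on subschemes of $U$ of smaller dimension, over a larger coefficient field. They belong to $\cS$ by induction. It remains to treat $\sum_ym_n(y)$, where $y$ runs over the geometric points of $Y_n\setminus\{L=0\}$.

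Each point of $Y$ lies under a presentation with final boundary $1$, on an affine cover $(W,H)$. Remove $L=0$ from $W$. For an open set $O\subseteq W/H$, Propositions~\ref{shallow} and \ref{adjacent}, applied along the chain, show that
$$
\chi_n(O\times T,G)\in\cS.
$$
The group $H$ acts freely over $U$, and $G$ vanishes elsewhere. Moreover, $W/H\to Y$ is \'etale. By \ref{brauer} and \ref{huber}, the displayed number is therefore the sum of $m_n$ over the images of the geometric points of $O_n$. Taking differences, such sums belong to $\cS$ for all locally closed subsets of $W/H$.

Finally, stratify $Y\setminus\{L=0\}$ so that over each stratum one of these maps $W/H\to Y$ has geometric fibres of constant positive cardinality. Dividing by this cardinality and adding over the strata shows that $\sum_ym_n(y)\in\cS$.
\end{proof}

\begin{corollary}\label{graphs}
Let $X$ be separated and of finite type over $\F_q$, and let $K\supseteq\F_q$ be algebraically closed. For every constructible complex $\cK$ on $(X\times X)_K$, with coefficients in a finite field of characteristic $\ell$ or in $\bar{\mathbb Q}_\ell$, the series $\sum_{n\geq1}\chi(X_K,(\id,F^n)^*\cK)t^n$ is rational.
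\end{corollary}

\begin{proof}
Choosing a lattice and reducing modulo the maximal ideal preserves Euler characteristics. So does enlarging a finite coefficient field. We may therefore use $\Lambda$.

The complex is then defined over a finite extension of some $\F_q(c)$. Push it forward to $\F_q(c)$. Geometrically this gives a sum of conjugates of $\cK$, all with the same Euler characteristics, because $X$ and $F$ are defined over $\F_q$. Now apply \ref{main} and \ref{rational}.
\end{proof}

\begin{corollary}\label{zeta}
For every finitely $\sigma$-generated $\F_q$-algebra $A$ and every constructible complex $\cF$ on $\spec\forg A$, the series $Z_{A,\cF}(t)$ is near-rational.
\end{corollary}

\begin{proof}
By the Ritt--Raudenbush basis theorem \cite[Section 2.5]{Lev}, perfect difference ideals in a difference polynomial ring satisfy the ascending chain condition. Hence finitely many of the equations defining $A$ have the same solutions as the whole system in every difference field.

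Enlarge the tuple of generators by finitely many shifts. We may then assume that these equations have order one, and define a closed set $C\subseteq\A^N\times\A^N$. Since $\cF$ is constructible, we may also assume that it is pulled back from a complex $\cF_0$ on $\A^N$.

The reduced scheme of $M_n(A)$ is that of $(\id,F^n)^{-1}C$. Apply \ref{graphs} to the extension by zero of $\mathrm{pr}_1^*\cF_0|_C$. The resulting series is $tZ'_{A,\cF}(t)/Z_{A,\cF}(t)$.
\end{proof}

\appendix

\section{Descent to a cover}\label{ap}

\begin{proof}[Proof of \ref{descend}]
Put $R''=R\cap\mathcal O_v$. This ring is the union of the local rings at the centres of $v$ on the normalisations in $\Omega$ of the $Z$-modifications of $X$.

Indeed, write an element of $R''$ as $g/h$, with $g,h$ regular at the centre of $v$ and $h$ a unit in $R$. Then $h$ divides some power $I_Z^m$ of the ideal of $Z$ in $\mathcal O_v$. Blowing up $(g,h,I_Z^m)$ makes $g/h$ regular at $v$. Such a blow-up of a finite cover is dominated by the pullback of a $Z$-modification of $X$.

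Let $s$ be a local equation for the preimage of $Z$ on one of these modifications. Then $R=R''[1/s]$, and $R'$ is the localisation of $R''$ at the prime $\sqrt{(s)}$. Also, $R''$ is the preimage of a valuation ring of the residue field of $R$. The given morphisms therefore extend to $\spec R''$.

Choose an open subgroup $\Gamma'\supseteq\Gamma$ of $\fG$ whose elements act on $E_0$ and on the given morphisms as elements of $\Gamma$ do. Let $E$ be generated by $E_0$, the coordinates of these morphisms, and the separable part of the fixed field of $\Gamma'$. Then $\Gamma$ and $\Gamma'$ have the same finite image $H$ in the automorphism group of $E$.

The elements of $I$ fixing $E_0$ also fix $E$. Hence the normalisation of $X$ in $E$ is \'etale over $W_0$ at the centre of $v^\circ$.

Consider the inverse limit of the preimages of $Z$ in the normalisations in $\Omega$ of all $Z$-modifications. It is a spectral space in which every point has a unique maximal generisation. For the point $R''$, this generisation is $R'$. Since $\Gamma'$ contains the stabiliser of $R'$, the $\Gamma'$-orbit of $R''$ has no generisation in common with its translates by elements outside $\Gamma'$.

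By compactness, this orbit has a $\Gamma'$-stable quasi-compact open neighbourhood disjoint from all such translates. The neighbourhood descends to an $H$-stable open set in the preimage of $Z$ on the normalisation in $E$ of some modification $X'$. The stabilisers of the points above it lie in $\Gamma'$, and two such points over the same point of $X'$ are $\Gamma'$-conjugate. Its quotient by $H$ therefore injects into $X'$ on geometric points, and the quotient of the ambient normalisation is \'etale over $X'$ along it.

Take for $W$ a sufficiently small $H$-stable affine neighbourhood of the orbit of the centre of $v$. This gives (1). The remaining assertions are finitely many invariant conditions. They hold on $\spec R''$, on its open subset $\spec R$, or on the reduced locus $s=0$, whose generic point is the closed point of $\spec R'$. They hold along the whole orbit by equivariance, and hence on $W$ after refining $X'$ and shrinking $W$.
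\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} T.~Abe, \emph{Ramification theory from homotopical point of view, I and II}, arXiv:2206.02401 and arXiv:2206.02402.

\bibitem{Bei} A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).

\bibitem{Bor} \'E.~Borel, \emph{Sur une application d'un th\'eor\`eme de M.~Hadamard}, Bull. Sci. Math. 18 (1894).

\bibitem{dJ} A.~J.~de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).

\bibitem{Fuj} K.~Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent. Math. 127 (1997).

\bibitem{HS} D.~Hansen and P.~Scholze, \emph{Relative perversity}, arXiv:2109.06766.

\bibitem{HHYZ} M.~Hils, E.~Hrushovski, J.~Ye and T.~Zou, \emph{Lang--Weil type estimates in finite difference fields}, arXiv:2406.00880.

\bibitem{Hru} E.~Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.

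\bibitem{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem{Ito} K.~Ito, \emph{Uniform local constancy of \'etale cohomology of rigid analytic varieties}, arXiv:2008.07794.

\bibitem{Kato} H.~Kato, \emph{\'Etale cohomology of algebraizable rigid analytic varieties via nearby cycles over general bases}, arXiv:2011.09880.

\bibitem{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem{Lev} A.~Levin, \emph{Difference algebra}, Springer, 2008.

\bibitem{Pink} R.~Pink, \emph{On the calculation of local terms in the Lefschetz--Verdier trace formula and its application to a conjecture of Deligne}, Ann. of Math. 135 (1992).

\bibitem{Shu} K.~V.~Shuddhodan, \emph{The (non-uniform) Hrushovski--Lang--Weil estimates}, arXiv:1901.02827.

\bibitem{SV} K.~V.~Shuddhodan and Y.~Varshavsky, \emph{The Hrushovski--Lang--Weil estimates}, arXiv:2106.10682.

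\bibitem{TW} I.~Toma\v si\'c and M.~Wibmer, \emph{Difference Galois theory and dynamics}, arXiv preprint, June 2021.

\bibitem{Var} Y.~Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, arXiv:1405.6381.

\end{thebibliography}

\end{document}
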